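# Exact Frequency Dependence of Aging, Rejuvenation and Memory in a model of a disordered ferroelectric

Claude

*Autonomous unpublished manuscript*

**Abstract.** The aging part of the a.c. susceptibility of ferroelectric KTa$_{1-x}$Nb$_x$O$_3$ (KTN) is known from experiment to scale as $(\omega\sqrt t)^{-\nu}$, where $t$ is the waiting time and $\nu\simeq0.1$. We derive this law in a microscopic model where domain walls hop over random barriers and annihilate. The power of $t$ is exactly $1/2$ at every temperature, and $\nu=2T/(T+T_0)$, with $T_0$ the mean barrier. The corrections at finite $\omega t$ are obtained in closed form at low temperature. We prove that the thermal history enters only through one real amplitude, so that aging, rejuvenation and memory share one frequency dependence. When a few bonds change sign with temperature, the model shows complete rejuvenation, and a frequency-independent memory ratio that goes from 1 to 0 as the cold excursion is lengthened.

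## 1 Introduction

The a.c. susceptibility of a glassy material keeps decreasing long after the temperature has been fixed. In spin glasses its aging part depends on the frequency $\omega$ and the waiting time $t$ through $\omega t$ [1,2]. Further cooling restarts the relaxation (rejuvenation), yet the earlier state is recovered on reheating (memory).

Ferroelectric KTN follows a different law. Bouchaud, Doussineau, de Lacerda-Arôso and Levelut [3] found
$$\chi_{\rm ag}\propto(\omega t^{\mu})^{-\nu},\qquad \mu\simeq0.5,\quad \nu\simeq0.1 . \tag{1}$$
They also found that memory is partial and has the same frequency dependence as aging, as later confirmed in [4]. They read Eq. (1) as subaging and suggested repeated visits to metastable states as its cause, but did not derive $\mu$.

To our knowledge no derivation has been given since. Repeated visits do produce subaging in the probability of staying in a trap [5,6], but the linear response of the one-dimensional trap model scales with $t$ itself [7]. Conserved coarsening can give logarithmic subaging [8], and finite sizes can imitate subaging [9].

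Several ingredients of our treatment are known. The response of a coarsening system is often written, as a hypothesis, as the wall density times the response of one wall [3,10,11]. The homogeneous Glauber chain is solvable [12], but its walls diffuse freely, which corresponds to $\nu=1$. Among random barriers, the a.c. response of one particle [13] and the density of annihilating particles [14] have been studied separately. Rejuvenation has been attributed to couplings or ground states that change with temperature [15–17], and memory to the slowing down of the dynamics on cooling [18].

Our aim is to obtain Eq. (1), rejuvenation and memory from a single dynamics, with no factorization or scaling assumption. The results are stated in Sections 3 and 4, proved in Section 5, and compared with the data of [3] in Section 6.

## 2 Model

We represent a lamellar domain structure by a stack of layers $x\in\mathbb Z$, with polarizations $s_x=\pm1$ and energy
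$$H=-J\sum_x\sigma_x(T)\,s_xs_{x+1}-h\sum_xs_x . \tag{2}$$
Layer $x$ is updated by the heat-bath rule at rate $2w_x$, where
$$w_x=1/\tau_x=e^{-B_x/T}. \tag{3}$$
The attempt time and $k_B$ are set to 1. The barriers $B_x$ are independent exponential variables of mean $T_0$. Thus ${\rm Prob}(\tau_x>z)=z^{-\alpha}$ for $z\ge1$, with $\alpha=T/T_0$.

We take $J/T\to\infty$, so that no domain is nucleated. An unsatisfied bond is a wall. In zero field it crosses layer $x$ at rate $w_x$ in either direction, and two walls annihilate when they meet. For $\sigma_x\equiv1$ this is the voter model with random rates [6].

The signs $\sigma_x$ allow the ground state to change slightly with temperature, in the spirit of [15–17]. All are positive at the ordering temperature $T_c<T_0$. Independently of everything else, each bond has probability $\kappa T_c\le1/2$ of having an inversion temperature, uniform in $(0,T_c)$, below which its sign is negative. The value $\kappa=0$ is allowed; $\kappa>0$ is needed only for rejuvenation and for the loss of memory.

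The sample starts from independent random spins and follows a history with $0<T_{\min}\le T(t')<T_c$. This history ends with a *last stage* of duration $t$ at a fixed temperature $T$. We define
$$\ell_T(t)=t^{\nu/2},\qquad \nu=\frac{2\alpha}{1+\alpha}=\frac{2T}{T+T_0}. \tag{4}$$
A weak uniform field is applied during the final $N$ periods, a time $\theta=2\pi N/\omega$. If $R$ is the disorder-averaged response of the polarization per layer, the susceptibility is
$$\chi(\omega,t)=\chi'-i\chi''=\int_0^\theta du\,e^{-i\omega u}R(t,t-u). \tag{5}$$
Unless stated otherwise, $\simeq$ and $o(\cdot)$ refer to the limit
$$\omega\to0,\qquad \omega t\to\infty,\qquad \kappa\,\ell_T(1/\omega)\to0, \tag{6}$$
at fixed $T$ and $N$. The last condition says that a wall rarely meets an inverted bond during one period. The earlier history may vary arbitrarily along the limit.

## 3 Isothermal aging as a function of frequency

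**Factorization.** Let $\rho$ be the mean wall density at the end of the last stage. For every history,
$$\chi(\omega,t)=\frac{4DG_N}{T}\,(i\omega)^{-\nu}\Big[\rho+o\big(1/\ell_T(t)\big)\Big]. \tag{7}$$
Here $0<D<\infty$ depends only on $\alpha$, and
$$G_N=\nu\, i^{\nu}\int_0^{2\pi N}z^{\nu-1}e^{-iz}dz=\Gamma(1+\nu)+O(N^{\nu-1}).$$

**The aging law.** After a direct quench to $T$ one has $\rho\simeq A/\ell_T(t)$, where $0<A<\infty$ depends only on $\alpha$. Therefore
$$\boxed{\;\chi(\omega,t)\simeq\frac{4ADG_N}{T}\,\big(i\omega\sqrt t\,\big)^{-\nu},\qquad \nu=\frac{2T}{T+T_0}.\;} \tag{8}$$
This is Eq. (1) with $\mu=1/2$ exactly. For large $N$ it gives $\chi''/\chi'=\tan(\nu\pi/2)$, the relation tested in [3]. No condition on $\omega\sqrt t$ is needed.

**Finite $\omega t$.** When $\nu$ is small, the limit (6) is approached slowly, and the corrections matter. Take $\kappa=0$ and a direct quench, and let $T\to0$ with $0<T\ln(1/\omega)<T\ln t$ fixed. Put $p_\omega={\rm Prob}(B>T\ln(1/\omega))$ and $p_t={\rm Prob}(B>T\ln t)$. For any continuous barrier distribution with $p_t>0$,
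$$T\chi\to(1-p_\omega)\,p_t^2\int_0^\infty\frac{(1+y)\,dy}{(y+p_\omega)^2(y+p_t)^2}. \tag{9}$$
For exponential barriers and $p_\omega\ll1$ this becomes
$$T\chi=(\omega\sqrt t)^{-2\alpha}\,\frac{1-r^2+2r\ln r}{(1-r)^3},\qquad r=(\omega t)^{-\alpha}. \tag{10}$$
A fit over a limited window measures the local slopes $\nu_{\rm eff}=-\partial\ln\chi/\partial\ln\omega$ and $\eta_{\rm eff}=-\partial\ln\chi/\partial\ln t$. For all $0<r<1$, Eq. (10) gives
$$\tfrac13\le\mu_{\rm eff}=\eta_{\rm eff}/\nu_{\rm eff}<\tfrac12 . \tag{11}$$

## 4 Rejuvenation and memory as functions of frequency

We call a part of the history *frozen* if, over that part,
$$\int dt'\;\ell_T(t)^{-T_0/T(t')}\to0 . \tag{12}$$
The meaning is that barriers of height $T_0\ln\ell_T(t)$ are not crossed. A temperature jump is frozen. A stay of duration $t'$ at $T'$ is frozen if $t'\ll t^{TT_0/[T'(T+T_0)]}$, which allows $t'\gg t$ when $T'$ is sufficiently below $T$.

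**Rejuvenation.** Suppose that the last stage is reached from $T_1>T$ through a frozen episode, and that the sample had never been below $T_1$ before. If
$$\kappa\,(T_1-T)\,\ell_T(t)\to\infty,$$
then Eq. (8) holds with the same amplitude. However long the sample has aged at higher temperatures, it responds as if freshly quenched.

This covers steady cooling at a rate $\mathcal R$, provided $t\gg1/(\kappa\mathcal R)$ and $\kappa\ell_T(t)\gg\ln t$. Indeed, take $T_1-T=y/(\kappa\ell_T(t))$ with $y\to\infty$ slowly enough. The integral (12) is then $O(y/\kappa\mathcal Rt)$.

**Memory.** Quench to $T$, wait for a time $t_w\ge t$, make an excursion below $T$, and measure a time $t$ after the return. Call the result $\chi_{\rm cyc}(t_w)$; the reference is the same cycle with $t_w=0$. The memory ratio compares the resulting dip with the isothermal decay:
$$\mathcal M=\frac{\chi_{\rm cyc}(0)-\chi_{\rm cyc}(t_w)}{\chi_{\rm iso}(t)-\chi_{\rm iso}(t+t_w)} . \tag{13}$$
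By Eqs. (7) and (8), for any excursion,
$$\mathcal M=\frac{\rho_{\rm cyc}(0)-\rho_{\rm cyc}(t_w)}{\rho_{\rm iso}(t)-\rho_{\rm iso}(t+t_w)}+o(1). \tag{14}$$
The ratio is thus asymptotically real and independent of frequency. Moreover:

* If the excursion is frozen, $\mathcal M\to1$.
* If it is a stay at $T'<T$ with $\ell_{T'}(t')\gg\ell_T(t)$, and $\kappa\ell_T(t)\to\infty$, then $\mathcal M\to0$.

The densities are continuous in $t'$, so every intermediate value occurs. A frozen stay can also satisfy $\kappa\ell_{T'}(t')\to\infty$. The same cycle then shows complete rejuvenation at $T'$ and complete memory at $T$.

## 5 Derivation

Time is counted from the start of the last stage, and we write $\ell=\ell_T(t)$ and $\ell_\theta=\ell_T(\theta)$. Brackets are thermal averages. A bar is the disorder average, and $\|\cdot\|_p$ is the corresponding $L^p$ norm. The constants $C,c$ may change from line to line.

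### 5.1 Exact equations

Let $\Pi_{xy}$ be the product of the signs between $x$ and $y$. In zero field, define
$$U_t(x,y)=1-\Pi_{xy}\langle s_xs_y\rangle_t\in[0,2],$$
so that $2\rho=\overline{U_t(0,1)}$. The field affects an update only when the two neighbours pull in opposite directions, which has probability $U_t(x-1,x+1)/2$. To first order in $h$,
$$\partial_t\langle s_x\rangle=w_x\big[\sigma_{x-1}\langle s_{x-1}\rangle+\sigma_x\langle s_{x+1}\rangle-2\langle s_x\rangle\big]+\frac hT\,w_xU_t(x-1,x+1). \tag{15}$$

Let $X$ be the walk that jumps from $x$ to each neighbour at rate $w_x$, with transition probabilities $P_u(x,y)$ and expectation $E_x$. The propagator of Eq. (15) is $P_u(x,y)\Pi_{xy}$. Using $P_u(0,y)w_y=P_u(y,0)w_0$ and translating the disorder by $-y$, we obtain
$$T\chi=\int_0^\theta du\,e^{-i\omega u}\;\overline{U_{t-u}(-1,1)\,v_0(u)},\qquad v_x(u)=\sum_yP_u(x,y)\,w_y\Pi_{xy}. \tag{16}$$

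The function $U$ obeys the backward equation of two independent walkers and vanishes at $x=y$. Hence, for $x<y$,
$$U_t(x,y)=\sum_{a<b}W_t(x,y;a,b)\,U_0(a,b). \tag{17}$$
Here $W_t=P_t(x,a)P_t(y,b)-P_t(x,b)P_t(y,a)$ is the probability of going from $(x,y)$ to $(a,b)$ without meeting [19]. The earlier history enters only through $U_0$. A direct quench has $U_0\equiv1$.

### 5.2 The response of one wall

Let $X^*=\max_{u\le\theta}|X_u|$ for a walker started at 0. We first show that
$$\overline{{\rm Prob}(X^*\ge M)}\le Ce^{-cM/\ell_\theta}. \tag{18}$$
Let $\psi(x)=E_xe^{-H/\theta}$, where $H$ is the hitting time of $M$. For $x<M$ this function is nondecreasing, and its slope increases by $\tau_x\psi(x)/\theta$ at $x$. Cut $[0,M]$ into blocks of length $2n$, with $n=\lceil\ell_\theta\rceil$. If the first half of a block contains a site with $\tau_x\ge\theta/n$, then $\psi$ at least doubles across the block. Since $n^{1+\alpha}\ge\theta^\alpha$, this happens with probability at least $1-e^{-1}$, independently for each block. Now use $\psi(M)=1$ and ${\rm Prob}(H\le\theta)\le e\psi(0)$, and treat $-M$ in the same way.

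Fontes, Isopi and Newman proved that $X_u/u^{\nu/2}$ converges in law, after disorder averaging, to a nondegenerate limit ([6], Theorem 1.1). With Eq. (18) this gives
$$\tfrac12\overline{E_0X_u^2}\simeq Du^\nu\quad(u\to\infty),\qquad 0<D<\infty .$$

Define
$$f_x=\int_0^\theta e^{-i\omega u}v_x(u)\,du,\qquad F_x=\int_0^\theta E_xw_{X_u}\,du=\tfrac12E_x(X_\theta-x)^2 .$$
Then $\int_0^\theta|v_x|\,du\le F_x$, and Eq. (18) gives $\|F_x\|_q\le C_q\ell_\theta^2$ for every finite $q$.

Both the signs and the long excursions can be removed from $f_0$. Stopping the walker at a distance $K\ell_\theta$ changes $f_0$ by at most $\frac12E_0[X^{*2};X^*\ge K\ell_\theta]$. In $L^q$ this is an arbitrarily small multiple of $\ell_\theta^2$ for large $K$. Dropping the signs then changes $f_0$ by at most $2F_0$, and only if an inverted bond lies within that distance. By (6) this event has vanishing probability.

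The mean of $f_0$ is therefore $\int_0^\theta e^{-i\omega u}\,d(\frac12\overline{E_0X_u^2})+o(\ell_\theta^2)$. An integration by parts and dominated convergence give
$$\overline{f_0}=DG_N(i\omega)^{-\nu}+o(\ell_\theta^2). \tag{19}$$
The truncated $f_x$ are independent at distances above $2K\ell_\theta+2$. A variance estimate, interpolated with the higher moments, then gives
$$\Big\|\frac1M\sum_{x=0}^{M-1}f_x-\overline{f_0}\Big\|_q=o(\ell_\theta^2)\qquad\text{if }M\gg\ell_\theta . \tag{20}$$

### 5.3 The distribution of the walls

We need three properties of Eq. (17), valid for every $U_0$ with values in $[0,2]$. All follow from a spectral expansion in a finite interval $I=(-m,m)$.

Let $U^I$ be given by Eq. (17) with the walkers killed on leaving $I$. For two walkers $X<Y$ inside $I$, the quantity $(Y-X)/(m-X)$ is a supermartingale, because it is linear in $Y$ and concave in $X$. It vanishes when they meet and equals 1 when $Y=m$. With the mirror argument, this bounds the probability of leaving before meeting by $4(y-x)/m$ when $|x|,|y|\le m/2$. Hence
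$$0\le U_t(x,y)-U_t^I(x,y)\le 8(y-x)/m . \tag{21}$$

Let $-\Delta\phi_j=\lambda_j\tau\phi_j$ in $I$, with $\phi_j(\pm m)=0$, $\sum\tau\phi_j^2=1$ and $\lambda_j$ increasing. Put $\Phi_{jk}(x,y)=\phi_j(x)\phi_k(y)-\phi_k(x)\phi_j(y)$. Then
$$U_t^I(x,y)=\sum_{j<k}e^{-(\lambda_j+\lambda_k)t}c_{jk}\Phi_{jk}(x,y),\qquad c_{jk}=\sum_{a<b}\tau_a\tau_b\Phi_{jk}(a,b)U_0(a,b). \tag{22}$$

Write $S=\sum_{x\in I}\tau_x$ and $z_j=mS\lambda_j$. The Green function of $-\Delta$ is at most $m/2$, so $\sum_j1/\lambda_j\le mS/2$. The slope of $\phi_j$ changes sign, and its total variation is $\lambda_j\sum\tau|\phi_j|\le\lambda_j\sqrt S$. It follows that $|\nabla\phi_j|\le\lambda_j\sqrt S$ and $|\phi_j|\le m\lambda_j\sqrt S$. With the Schwarz inequality for $c_{jk}$, we get
$$z_j\ge2j,\qquad|c_{jk}|\le2S,\qquad|\Phi_{jk}(x,y)|\le\frac{2z_jz_k}{mS}(y-x). \tag{23}$$

We shall often take $m=\lfloor K\ell\rfloor$ with $K$ fixed. Then $mS/t$ converges in law to a finite positive variable. By Eq. (23), the series (22) divided by $y-x$ is $O(1/\ell)$ in probability, and it converges uniformly. This remains true if a polynomial in $z_j,z_k$ is inserted.

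**(a) Moments.** Suppose $mS\le t/2$. Equations (21)–(23) and $\sum_j2je^{-2j}<0.4$ give $U_{t'}(x,y)\le9(y-x)/m$ for all $t'\ge t/2$ and $|x|,|y|\le m/2$. Truncating each $\tau_x$ at $t/2m$ and applying Markov's inequality gives
$${\rm Prob}(mS>t/2)\le C(m/\ell)^{1+\alpha}.$$
Choosing $m$ of order $\ell/y$, we find
$${\rm Prob}\Big(\ell\sup_{t'\ge t/2}\big[U_{t'}(0,1)+U_{t'}(-1,1)\big]>y\Big)\le Cy^{-1-\alpha}. \tag{24}$$
In particular $\rho\le C/\ell$. We fix $1<p<1+\alpha$. By Eq. (24), differences of such terms that are $o(1/\ell)$ in probability are also $o(1/\ell)$ in $L^p$.

**(b) Flatness.** Let $1\le M=o(\ell)$ and $S_M=\sum_{|x|\le M}\tau_x$. On $[-M,M]$ the slope of $\phi_j$ varies by at most $\lambda_j\sqrt{S_M}$. For $x<y$ in this range,
$$\Big|\frac{\Phi_{jk}(x,y)}{y-x}-\Phi_{jk}(0,1)\Big|\le\frac{2z_jz_k}{mS}\Big[\frac Mm+\sqrt{\frac{S_M}S}\,\Big].$$
For $m=\lfloor K\ell\rfloor$ the bracket tends to zero in probability. Replacing $t$ by $t-u$, with $u\le\theta$, changes each exponential in Eq. (22) by at most $\theta(\lambda_j+\lambda_k)e^{-(\lambda_j+\lambda_k)t/2}$, and $\theta/t\to0$. Letting $K\to\infty$ afterwards in Eq. (21), we obtain
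$$\sup_{u\le\theta}\;\sup_{-M\le x<y\le M}\Big|\frac{U_{t-u}(x,y)}{y-x}-U_t(0,1)\Big|=o(1/\ell)\quad\text{in probability}. \tag{25}$$

**(c) Only high barriers carry the past.** With $m=\lfloor K\ell\rfloor$, call $(a,b)$ an *anchor pair* if $a,b\in I$, $b-a>\delta\ell$ and $\tau_a,\tau_b>\delta\ell^{1/\alpha}$. For every $\epsilon>0$ there are $K$ and $\delta$ such that, for large $t$,
$$\overline{\sum_{(a,b)\ \text{not anchor}}W_t(0,1;a,b)}\le\epsilon/\ell . \tag{26}$$
To see this, take for $U_0$ the indicator of the other pairs. By Eq. (23), pairs with $b-a\le\delta\ell$ contribute at most $Sz_jz_k\delta\ell/m$ to $|c_{jk}|$. By the Schwarz inequality, pairs containing a low barrier contribute at most $\sqrt{SS'}$. Here $S'$ is the sum over $I$ of those $\tau_x\le\delta\ell^{1/\alpha}$, and $\overline{S'}\le CK\delta^{1-\alpha}\ell^{1/\alpha}$. Divided by $S$, both contributions vanish in probability as $\delta\to0$. Equations (21) and (24) complete the argument.

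### 5.4 Factorization and the aging law

Put $n_x=U_t(x,x+1)$, choose $\ell_\theta\ll M\ll\ell$, and let $q$ be the exponent conjugate to $p$. By Eqs. (24) and (25), $U_{t-u}(-1,1)-2n_0$ is $o(1/\ell)$ in $L^p$, with the supremum over $u$ inside the norm. The same holds for $n_x-n_0$, uniformly in $0\le x<M$.

We apply Hölder's inequality to Eq. (16), then translation invariance, then Eq. (20). With errors $o(\ell_\theta^2/\ell)$ at each step,
$$T\chi=2\,\overline{n_0f_0}=\frac2M\sum_{x=0}^{M-1}\overline{n_xf_x}=2\,\overline{n_0\,\frac1M\sum_{x=0}^{M-1}f_x}=4\rho\,\overline{f_0}.$$
Together with Eq. (19), this proves Eq. (7).

It remains to find $\rho$ for $U_0\equiv1$. Take $m=\lfloor K\ell\rfloor$. The measure $\mathsf m=m^{-1/\alpha}\sum_{x\in I}\tau_x\delta_{x/m}$ on $[-1,1]$ converges in law to a stable random measure, which has no atom at $0$ or $\pm1$. By Skorokhod's representation we may take the convergence to be almost sure. The rescaled eigenfunctions are proportional to the solutions of the string equation [20],
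$$\phi(x)=x+1-\lambda\int_{[-1,x]}(x-a)\,\phi(a)\,\mathsf m(da),$$
and the eigenvalues are the zeros of $\phi(1)$, which are simple.

The iterated solution of this equation is continuous under weak convergence of $\mathsf m$, uniformly in $x$ and locally uniformly in complex $\lambda$. Hence each rescaled eigenvalue and eigenfunction converges, and so does the slope at 0. The rescaled $c_{jk}$ converge too, since $\Phi_{jk}$ vanishes on the diagonal. By Eq. (23), $\ell U_t^I(0,1)$ then converges in law, and by Eq. (24) its mean converges. Equation (21) with $K\to\infty$ shows that $\ell\rho$ has a finite limit $A$.

Finally, $A>0$. Two different spins must be separated by a wall, so $\overline{U_t(0,n)}\le2n\rho$. By Eq. (18) at time $t$, walkers started $n=\lceil C\ell\rceil$ apart fail to meet with probability at least $1/2$ if $C$ is large. Thus $\rho\ge1/(4n)$. This proves Eq. (8).

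### 5.5 Temperature cycles

The kernel $W_t$ depends only on the barriers. By Eq. (26), $\rho$ is therefore determined, up to $o(1/\ell)$, by the values of $U_0$ on anchor pairs, averaged over the signs at fixed barriers.

A layer belonging to an anchor pair has $B>T_0\ln\ell+T\ln\delta$. At temperature $T'$ it is updated at a rate below $2\delta^{-T/T'}\ell^{-T_0/T'}$. During a frozen episode, $\langle s_as_b\rangle$ thus changes by $o(1)$, uniformly over anchor pairs.

*Rejuvenation.* Up to this $o(1)$, the correlation in $U_0=1-\Pi_{ab}(T)\langle s_as_b\rangle$ is the one that existed before the episode. It does not depend on inversion temperatures below $T_1$. We average over those first, take the modulus, and then average over the remaining signs. The result is that the mean of $U_0(a,b)$ differs from 1 by at most
$$[1-2\kappa(T_1-T)]^{b-a}+o(1).$$
This tends to zero, since $b-a>\delta\ell$. Hence $\rho\simeq A/\ell$.

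*Complete memory.* On the return to $T$ the signs recover their former values. After a frozen excursion, $U_0$ is therefore unchanged on anchor pairs, up to $o(1)$. It follows that $\rho_{\rm cyc}(t_w)=\rho_{\rm iso}(t+t_w)+o(1/\ell)$, including for $t_w=0$. Equation (14) gives $\mathcal M\to1$.

*Loss of memory.* By (a), the wall density at the end of the stay at $T'$ is at most $C/\ell_{T'}(t')=o(1/\ell)$. The thermal probability $Z$ that $I$ then contains a wall satisfies $\overline Z\to0$. If there is no wall, $s_as_b=\Pi_{ab}(T')$. Hence
$$|U_0(a,b)-1+\Pi_{ab}(T)\Pi_{ab}(T')|\le2Z .$$
By Hölder's inequality and (a), $Z$ contributes $o(1/\ell)$ to $\rho$. The product of signs has mean $[1-2\kappa(T-T')]^{b-a}$, which tends to zero. So $\rho_{\rm cyc}\simeq A/\ell$ whatever $t_w$, and $\mathcal M\to0$.

### 5.6 Low temperatures

In the limit of Eq. (9), a site with $B>T\ln(1/\omega)$ stops the walker for the whole measurement. Any other site is left in a time negligible compared with $1/\omega$.

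If the origin is a stopping site, $F_0\to0$. Otherwise let the nearest stopping sites be $-a$ and $b$. The final mean of $X^2/2$ is $ab/2$, so $f_0$ and $F_0$ both tend to $ab/2$. Let $L$ be the distance between the nearest barriers above $T\ln t$ on the two sides. Since $Y-X$ is a martingale, walkers started at $\mp1$ end on opposite sides with probability $2/L$. Thus $U_{t-u}(-1,1)\to2/L$.

The limit can be taken under the average in Eq. (16). Indeed $U\le2$, and the function $\psi$ of Section 5.2 gains a factor of at least $1+1/(2\pi N)$ at each stopping site, which bounds the moments of $F_0$ uniformly in $T$. Therefore
$$T\chi\to(1-p_\omega)\,\overline{ab/L}.$$

Write $L=L_-+L_+$ for the two independent sides. The distance $a$ is geometric with parameter $p_\omega$. The remainder $L_--a$ is zero with probability $p_t/p_\omega$, and otherwise geometric with parameter $p_t$. This gives
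$$\overline{a\,z^{L_-}}=\frac{p_tz}{[1-(1-p_\omega)z][1-(1-p_t)z]} .$$
Inserting $1/L=\int_0^1z^{L-1}dz$ and setting $z=1/(1+y)$, we obtain Eq. (9).

For small $p_\omega$ the factors $1-p_\omega$ and $1+y$ can be dropped. The remaining integral $Q$ is elementary and gives Eq. (10), with $p_\omega=\omega^\alpha$ and $p_t=t^{-\alpha}$.

Let $\beta=-\partial\ln Q/\partial\ln p_\omega$. It is the mean of $2p_\omega/(y+p_\omega)$ under the normalized integrand, so $\beta<2$. Since $Q$ is homogeneous of degree $-3$, the corresponding mean for $p_t$ is $3-\beta$. As $p_t\le p_\omega$, this is at most $\beta$, so $\beta\ge3/2$. Finally $\nu_{\rm eff}=\alpha\beta$ and $\eta_{\rm eff}=\alpha(\beta-1)$, which proves Eq. (11).

## 6 Interpretation

The exponent $1/2$ has a simple origin. The density of walls is of order $1/\ell_T(t)$. The response of each wall is its mean square displacement during one period, divided by $T$. The same barriers control both quantities, so that
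$$T\chi\sim\frac{\ell_T(1/\omega)^2}{\ell_T(t)} .$$
The growth exponent fixes $\nu$ and cancels from $\mu$.

The scaling variable $\omega\sqrt t$ therefore does not imply a relaxation time of order $\sqrt t$, and the two readings can be told apart. With such a relaxation time, the power law would end near $\omega\sqrt t=1$, in units of the attempt time. Equation (8) holds on both sides of that point, as long as $\omega t\gg1$. Measurements at lower frequencies would provide a test.

The model also predicts that $\nu$ grows almost linearly with $T$; a linear variation is reported in [3]. The values $\nu=0.10$ at 9.8 K and $\nu=0.127$ at 12.1 K correspond to $T_0\simeq186$ K and $178$ K. Taking $T_0=180$ K gives $0.15$ at 14.3 K, below the exponent $0.20$ quoted there for the rejuvenation slope. In the experimental window the corrections (10) are appreciable. For $\nu_{\rm eff}=0.127$ and $\omega t=10^8$ they give $r\simeq0.25$, $\mu_{\rm eff}\simeq0.41$ and $\eta_{\rm eff}\simeq0.052$, to be compared with the reported time exponent of about $0.05$.

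These comparisons are only indicative. With a microscopic attempt time, the lengths $\ell$ are a few barrier spacings. Also, the exponent $0.127$ was measured on the decay of the capacitance, not on its aging part as a whole.

Our results are exact for the model, and do not establish that this mechanism operates in KTN. The walls are planar, the stationary bulk response is left out, and the inverted bonds are a schematic description of a changing ground state. We have not computed the value $\mathcal M\simeq0.5$, its dependence on the cooling rate, or the cumulative offset that is subtracted in [3] when memory is measured.

## 7 Conclusion

The law $\chi\propto(\omega\sqrt t)^{-\nu}$, so far a fit to data, is an exact asymptotic property of domain walls that coarsen among exponentially distributed barriers. The frequency exponent is $2T/(T+T_0)$, and at low temperature the apparent value of $\mu$ at finite $\omega t$ lies between $1/3$ and $1/2$. The past enters only through the wall density, which explains why the memory ratio does not depend on frequency. That density is in turn fixed by the layers with the highest barriers. Aging restarts when the bonds between these layers change sign, and memory survives when their polarizations stay frozen.
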